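\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\title{Weakly Morse subsets of CAT(0) spaces are strongly contracting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}

\mathtoolsset{centercolon}
\newcommand{\from}{\colon\thinspace}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip{\bf #1: }}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}

\begin{document}
\begin{abstract}
We prove that a subset of a CAT(0) space is strongly contracting as soon as it is quasi-convex with respect to $(L,A)$--quasi-geodesics for a single pair $(L,A)\neq(1,0)$, or recurrent for a single length ratio $q>1$. Both ranges are optimal, and our bounds on the contraction constant are sharp up to a universal factor. This strengthens a theorem of Cashen, which uses $q=21$. The criteria with $L>1$ or $q>1$ also hold in Busemann, injective, median, and hyperbolic spaces.
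\end{abstract}
\maketitle

The following estimates bound the strong contraction constant $\sigma$ of a set by one value of its Morse gauge $\mu$ or of its recurrence function $\rho$. The terms are defined just after the statement.

\begin{proposition}
Let $\Z$ be a nonempty subset of a geodesic metric space $\X$. Let $\kappa\geq 0$, $0<\eps\leq 1$, and $A>0$. Set
\[D:=10^4\bigl(\min\{\rho(1+\eps),\,\mu(1+\eps,0)\}+5\kappa\bigr),\qquad E:=10^4\bigl(\mu(1,A)+5\kappa\bigr).\]
\begin{enumerate}
\item If $\X$ is CAT(0) then $\sigma\leq D/\eps$ and $\sigma\leq\max\{E,\,E^3/A^2\}$.
\item If $\X$ is modular then $\sigma\leq 100\,(\mu(1+\eps,0)+\kappa)/\eps$.
\item If $\X$ is $\kappa$--convex then $\sigma\leq D/\eps^2$.
\item If $\X$ has $\kappa$--convex balls then $\sigma\leq 12\rho(6)+24\kappa$.
\end{enumerate}
\end{proposition}

Here $\pi_\Z(x):=\{z\in\Z\mid d(x,z)\leq d(x,\Z)+\kappa\}$ and
\[\sigma:=\sup\{\diam(\pi_\Z(x)\cup\pi_\Z(y))\mid d(x,y)\leq d(x,\Z)\}.\]
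If closest points in $\Z$ always exist one may take $\kappa=0$; otherwise take $\kappa>0$. The \emph{height} of a path or quasi-geodesic is the supremum of the distances from its points to $\Z$. The number $\mu(L,A)$ is the supremum of the heights of $(L,A)$--quasi-geodesic segments with endpoints in $\Z$. Given distinct $z,z'\in\Z$, write $\Z'$ for the set of points of $\Z$ at distance at least $d(z,z')/3$ from both. Then $\rho(q)$ is the supremum of $d(\gamma,\Z')$ over all such pairs and all paths $\gamma$ from $z$ to $z'$ with $\len(\gamma)\leq q\,d(z,z')$. These quantities may be infinite.

Call a function \emph{bifocal} if it has the form $F=(1-t)d(x,\cdot)+t\,d(y,\cdot)+c$ with $x,y\in\X$, $t\in[0,1]$, and $c\in\R$. We say $\X$ is \emph{$\kappa$--convex} if, for every bifocal $F$, any two points $u,v$ are joined by a constant speed geodesic $\gamma\from[0,1]\to\X$ with
\[F(\gamma(s))\leq(1-s)F(u)+sF(v)+\kappa\quad\text{for all } s\in[0,1].\]
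This is a weak form of Takahashi's convexity \cite{Tak70}. It implies that $\X$ has \emph{$\kappa$--convex balls}: for all $x,u,v$ there is a geodesic from $u$ to $v$ on which $d(x,\cdot)\leq\max\{d(x,u),d(x,v)\}+\kappa$. Finally, $\X$ is \emph{modular} if every three points have a \emph{median}, that is, a point lying on a geodesic between each two of them.

CAT(0) spaces, Busemann spaces, and more generally spaces with a conical bicombing \cite{DesLan15} are $0$--convex, directly from the definitions. Injective spaces and geodesic median spaces are modular, and we check below that modular spaces are $0$--convex. Hyperbolic spaces are $\kappa$--convex for some $\kappa$, by tree approximation. See \cite{BriHae99} for the basic theory of CAT(0) and hyperbolic spaces.

Our method also handles classes of paths that are much smaller than those of quasi-geodesics. The \emph{excess} of a path is its length minus the distance between its endpoints. A \emph{tolerance} is a concave function $\alpha\from[0,\infty)\to[0,\infty)$. An \emph{$\alpha$--geodesic} is a rectifiable path in which every subpath whose endpoints are at distance $r$ has excess at most $\alpha(r)$. We say $\Z$ is \emph{$\alpha$--stable} if the $\alpha$--geodesics with endpoints in $\Z$ have uniformly bounded height.

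\begin{theorem}
For an unbounded subset $\Z$ of a $\kappa$--convex space $\X$, the following conditions are equivalent:
\begin{description}
\item[$\Z$ is Morse] $\mu(L,A)<\infty$ for all $L\geq 1$ and $A\geq 0$.
\item[$\Z$ is strongly contracting] $\sigma<\infty$.
\item[$\Z$ is weakly recurrent] $\rho(q)<\infty$ for some $q>1$.
\item[$\Z$ is weakly Morse] $\mu(L,0)<\infty$ for some $L>1$.
\item[$\Z$ is stable for an unbounded tolerance] $\Z$ is $\alpha$--stable for some unbounded $\alpha$.
\end{description}
When $\X$ is CAT(0), two more conditions can be added to the list:
\begin{description}
\item[$\Z$ passes one test] $\mu(L,A)<\infty$ for some $(L,A)\neq(1,0)$.
\item[$\Z$ is stable for a nonzero tolerance] $\Z$ is $\alpha$--stable for some $\alpha\not\equiv0$.
\end{description}
\end{theorem}

Unboundedness is needed only for the condition on $\rho$. The constant tolerance $\alpha\equiv 1$ gives a criterion that mentions no paths at all:

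\begin{corollary}
A subset $\Z$ of a CAT(0) space is strongly contracting if and only if one bounded neighborhood of $\Z$ contains all of the ellipses
\[\{w\mid d(z,w)+d(w,z')\leq d(z,z')+1\},\qquad z,z'\in\Z.\]
\end{corollary}

That Morse implies strongly contracting in CAT(0) spaces is due to Sultan \cite{Sul14} for quasi-geodesics (see also \cite{ChaSul15}) and to Cashen \cite{Cas20} for arbitrary subsets, with the bound $\sigma\leq12\rho(21)$. Genevois \cite{Gen19} treated CAT(0) cube complexes. Sisto and Zalloum \cite{SisZal} proved the implication in injective spaces, where they showed that $\mu(9,0)<\infty$ suffices; they record $(32,0)$ as the corresponding known pair for CAT(0) spaces. For axes in certain Garside groups, Calvez and Wiest \cite{CalWie} need only $(2,0)$. The term `weakly Morse' is borrowed from Dru\c{t}u, Spriano, and Zbinden \cite{DruSprZbi25}. In \cite{DruSprZbi26} the same authors prove that Morse quasi-geodesics are strongly contracting in geodesic median spaces and in spaces with a bounded geodesic combing, and they give a local test for the Morse property by quadrilaterals. For the axis of an isometry of a proper CAT(0) space, the qualitative statements above can be deduced from the flat half-plane criterion of Bestvina and Fujiwara \cite{BesFuj09}. Here there is no group, no properness, and no assumption on the shape of $\Z$.

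Four examples at the end of the note show that:
\begin{itemize}
\item the bounds in (1) and (2) are attained, up to a universal factor, for all values of $\eps$ and $A$;
\item $q=1$, $(L,A)=(1,0)$, and $\alpha\equiv0$ do not suffice in CAT(0) spaces;
\item no pair $(1,A)$, and no bounded tolerance, suffices in Busemann, injective, or median spaces;
\item the theorem fails if $\kappa$--convexity is replaced by convexity of balls, even in the presence of a bounded geodesic combing.
\end{itemize}
Thus the theorem determines exactly which ratios $q$, pairs $(L,A)$, and tolerances $\alpha$ detect the Morse property in CAT(0) spaces, and which do so in $\kappa$--convex spaces. We have not optimized the factor $10^4$, and we do not know whether the exponent $2$ in (3) is sharp.

The main work is in the following lemma, which produces nearly geodesic detours at every scale below a threshold proportional to $\sigma$.

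\begin{lemma}
Let $\X$ be $\kappa$--convex with $\kappa>0$, and let $0<\eps\leq1$. Set $\lambda:=\sqrt\eps$ if $\X$ is CAT(0) and $\lambda:=\eps$ otherwise. If $0<\ell<\lambda\sigma/100$ then:
\begin{itemize}
\item $\rho(1+\eps)\geq\lambda\ell/100-5\kappa$;
\item some path with endpoints in $\Z$ has height at least $\lambda\ell/100-5\kappa$ and is an $\alpha$--geodesic for $\alpha(r)=\eps\min\{r,2\ell\}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of the theorem]
In any geodesic space, strongly contracting sets are Morse \cite[Theorem~1.4]{ArzCasGruHum17}, and unbounded Morse sets have $\rho(q)<\infty$ for every $q$; see \cite[Theorem~2.2]{CasMac19} and \cite{Cas20}. A tolerance $\alpha$ is nondecreasing and $\alpha(r)/r$ is nonincreasing, so $\alpha(r)\leq\alpha(1)(1+r)$. Hence $\alpha$--geodesics parameterized by arc length are uniform quasi-geodesics, and Morse sets are $\alpha$--stable for every $\alpha$.

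Since $\rho$ and $\mu$ are monotone, the proposition shows that each of the conditions on them implies $\sigma<\infty$.

It remains to suppose that $\sigma=\infty$ and show that $\Z$ is not $\alpha$--stable. Increasing $\kappa$ does not decrease $\sigma$, so assume $\kappa>0$. Let $\alpha\not\equiv 0$, so that $\alpha$ is positive on $(0,\infty)$. Given $\ell>0$, apply the lemma with $\eps:=\min\{1,\alpha(\ell)/(2\ell)\}$. Considering $r\leq\ell$ and $r\geq\ell$ separately gives $\eps\min\{r,2\ell\}\leq\alpha(r)$, so the resulting path is an $\alpha$--geodesic. Now $\lambda\ell\geq\min\{\ell,\alpha(\ell)/2\}$ in general, and $\lambda\ell=\min\{\ell,\sqrt{\ell\alpha(\ell)/2}\}$ if $\X$ is CAT(0). Therefore the heights tend to infinity with $\ell$ if $\alpha$ is unbounded or $\X$ is CAT(0).
\end{proof}

Recurrence was introduced in \cite{DruMozSap10}. The arguments of \cite{Sul14,Cas20} join the projections of two points by one detour that is many times longer than the distance between its endpoints. We instead interpolate between the distance functions of the two points. This yields a convex function that nearly attains its minimum on $\Z$ at two distant points. A sublevel set of that function then contains a geodesic running almost parallel to $\Z$. We turn this geodesic into a quasi-geodesic by a weighted version of the corner cutting in \cite{ChaSul15}. The proof of (2) uses a median argument from \cite{SisZal}, and the proof of (4) is a rearrangement of the construction in \cite{Cas20}.

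We write $[u,v]$ for a geodesic from $u$ to $v$ and `$+$' for concatenation. Call $(x,y,x',y')$ \emph{admissible} if $d(x,y)\leq d(x,\Z)$, $x'\in\pi_\Z(x)$, and $y'\in\pi_\Z(y)$. Since $x=y$ is allowed, $\sigma$ is the supremum of $d(x',y')$ over admissible quadruples. Note also that, by the triangle inequality, the excess of a subpath never exceeds that of the whole path.

\begin{proof}[Proof of the lemma]
A \emph{cap} is a triple $(F,z,z')$, where $z,z'\in\Z$ are distinct and $F=(1-t)d(x,\cdot)+t\,d(y,\cdot)+c$ is a bifocal function with $d(x,y)\leq d(x,\Z)$ and $\inf_\Z F=0$. Its \emph{width} is $d(z,z')$ and its \emph{depth} is $\max\{F(z),F(z')\}$. As $F$ is $1$--Lipschitz, $d(w,\Z)\geq-F(w)$ for all $w\in\X$.

In Steps 1 and 2 we fix a cap of width $W$ and depth at most $\delta$, and a number $h>0$ such that
\begin{equation}\label{small}
\eta:=3(h+\delta)\leq\lambda W/8.\tag{$*$}
\end{equation}

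\step{Step 1, a geodesic above the cap}
We find a geodesic $[u,v]$ with
\[d(z,u)\leq\eta,\qquad d(z',v)\leq\eta,\qquad d([u,v],\Z)\geq h-2\kappa.\]
Let $w\in\Z$, so that $d(x,w)\geq d(x,y)$. Then $F(w)-F(y)\geq t\,d(y,w)$. The triangle inequality also gives $F(w)-F(x)\geq(1-2t)d(x,w)$. Put $p:=y$ if $t\geq1/3$ and $p:=x$ otherwise. In either case
\[d(w,p)\leq3\bigl(F(w)-F(p)\bigr)\quad\text{for all }w\in\Z.\]
Applied to $z$ and $z'$, this gives $W\leq6(\delta-F(p))$, so $F(p)\leq-h$ by \eqref{small}.

Take a geodesic from $z$ to $p$ provided by $\kappa$--convexity for $F$, and let $u$ be its point with parameter $(F(z)+h)/(F(z)-F(p))\in(0,1]$. Then $F(u)\leq\kappa-h$ and $d(z,u)\leq3(F(z)+h)\leq\eta$. Define $v$ in the same way from $z'$. By $\kappa$--convexity, $F\leq2\kappa-h$ on some geodesic $[u,v]$, as required.

\step{Step 2, two detours}
We prove:
\begin{itemize}
\item[(a)] $\rho(1+\eps)\geq h-2\kappa$;
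\item[(b)] there is a path from $z$ to $z'$, of height at least $h-2\kappa$, in which each subpath is at most $1+\eps$ times as long as the distance between its endpoints.
\end{itemize}
Let $k:=d(u,v)$, so $|k-W|\leq2\eta\leq W/4$. For $a,b\in[u,v]$ let $\gamma_{a,b}:=[z,a]+[a,b]+[b,z']$, where $[a,b]$ is a subsegment of $[u,v]$. Give the outer two segments weight $1+\eps$ and the middle one weight $1$. The weighted length of $\gamma_{a,b}$ is
\[J(a,b):=(1+\eps)\bigl(d(z,a)+d(b,z')\bigr)+d(a,b).\]
We claim that there are $a_0,b_0\in[u,v]$ with
\begin{equation}\label{cheap}
J(a_0,b_0)\leq(1+\eps)W\quad\text{and}\quad d(z,a_0),\ d(z',b_0)\leq W/3-h.\tag{$**$}
\end{equation}

If $\lambda=\eps$, take $a_0:=u$ and $b_0:=v$. Then $J(a_0,b_0)\leq4\eta+k\leq W+6\eta\leq(1+\eps)W$, and $\eta+h\leq4\eta/3\leq W/6$.

Suppose instead that $\X$ is CAT(0) and $\lambda=\sqrt\eps$. For a geodesic $g\from[0,1]\to\X$ and a point $w$, comparison with the Euclidean plane gives
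\[d(w,g(s))^2\leq(1-s)d(w,g(0))^2+s\,d(w,g(1))^2-s(1-s)d(g(0),g(1))^2.\]
Apply this to the midpoint $m$ of $[z,v]$ with $w=u$ and with $w=z'$. Since $d(u,z')^2\leq2d(u,m)^2+2d(m,z')^2$, we obtain the familiar quadrilateral inequality
\[d(z,v)^2+d(z',u)^2\leq d(z,u)^2+k^2+d(v,z')^2+W^2\leq2\eta^2+k^2+W^2.\]
Let $a_0$ and $b_0$ be the points of $[u,v]$ with parameters $1/8$ and $7/8$. Two more applications of the comparison inequality give
\begin{align*}
d(z,a_0)^2+d(z',b_0)^2&\leq\tfrac78\cdot2\eta^2+\tfrac18(2\eta^2+k^2+W^2)-\tfrac7{32}k^2\\
&=2\eta^2+\tfrac18W^2-\tfrac3{32}k^2.
\end{align*}
By the Cauchy--Schwarz inequality with weights $\frac18,\frac34,\frac18$,
\begin{align*}
\len(\gamma_{a_0,b_0})^2&\leq8\bigl(d(z,a_0)^2+d(z',b_0)^2\bigr)+\tfrac43\bigl(\tfrac34k\bigr)^2\\
&\leq W^2+16\eta^2\leq(1+\eps/4)W^2.
\end{align*}
Thus $\len(\gamma_{a_0,b_0})\leq(1+\eps/8)W$. Since $d(a_0,b_0)=3k/4\geq W/2$,
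\[J(a_0,b_0)=(1+\eps)\len(\gamma_{a_0,b_0})-\eps\,d(a_0,b_0)\leq(1+\eps)W+\tfrac{\eps}{4}W-\tfrac{\eps}{2}W.\]
Also $d(z,a_0)+h\leq\eta+k/8+\eta/3\leq\frac{31}{96}W$, and likewise for $b_0$. This proves \eqref{cheap}.

By \eqref{cheap}, the path $\gamma_{a_0,b_0}$ has length at most $(1+\eps)W$ and its outer segments are at distance at least $h$ from $\Z'$. Its middle segment is at distance at least $h-2\kappa$ from $\Z$. This proves (a).

For (b), let $(a,b)$ minimize $J$ on the compact set $[u,v]\times[u,v]$. The path $\gamma_{a,b}$ contains $a$, so its height is at least $h-2\kappa$. We show that its subpath from $w$ to $w'$ has weighted length at most $(1+\eps)d(w,w')$. This is clear if $w$ and $w'$ lie on the same segment. If $w\in[z,a]$ and $w'\in[a,b]$, then $J(a,b)\leq J(w',b)$ gives
\[(1+\eps)d(z,a)+d(a,w')\leq(1+\eps)d(z,w')\leq(1+\eps)\bigl(d(z,w)+d(w,w')\bigr),\]
and we subtract $(1+\eps)d(z,w)$. The case $w\in[a,b]$, $w'\in[b,z']$ is symmetric. If $w\in[z,a]$ and $w'\in[b,z']$, then by \eqref{cheap}
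\[J(a,b)\leq(1+\eps)W\leq(1+\eps)\bigl(d(z,w)+d(w,w')+d(w',z')\bigr),\]
and we subtract $(1+\eps)(d(z,w)+d(w',z'))$. Length is at most weighted length, so (b) follows.

\step{Step 3, a wide and shallow cap}
Let $N:=\lfloor100/\lambda\rfloor$, so $N\geq99/\lambda$ and $N\ell<\sigma$. Choose an admissible $(x,y,x',y')$ with $d(x',y')>N\ell$. For $0\leq i\leq N$, let
\[F_i:=(1-\tfrac iN)d(x,\cdot)+\tfrac iN d(y,\cdot)+c_i,\]
with $c_i$ chosen so that $\inf_\Z F_i=0$. Since $\kappa>0$, there are points $z_i\in\Z$ with $F_i(z_i)\leq\kappa$, and we may take $z_0=x'$ and $z_N=y'$. For some $i$ we have $W:=d(z_i,z_{i+1})>\ell$. The function $F_i-F_{i+1}$ is $(2/N)$--Lipschitz, so
\[F_i(z_{i+1})\leq F_{i+1}(z_{i+1})+F_i(z_i)-F_{i+1}(z_i)+2W/N\leq2\kappa+2W/N.\]
Thus $(F,z,z'):=(F_i,z_i,z_{i+1})$ is a cap of width $W>\ell$ with
\[F(z)\leq\kappa,\qquad F(z')\leq2\kappa+\tfrac2{99}\lambda W.\]

\step{Step 4, choosing the scale}
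We may assume $\lambda\ell/100>5\kappa$, since otherwise both assertions of the lemma are trivial. For the cap of Step 3, condition \eqref{small} holds with $\delta:=2\kappa+\frac2{99}\lambda W$ and $h:=\lambda W/100-2\kappa$. Hence (a) gives the first assertion.

For the second, take a geodesic $[z,z']$ provided by $\kappa$--convexity for $F$, and let $m$ be its point at distance $\ell$ from $z$. Then $F(m)\leq3\kappa+\frac2{99}\lambda\ell$. If $d(m,\Z)\geq\lambda\ell/100$ then $[z,z']$ is the desired path. If not, choose $z''\in\Z$ with $d(m,z'')<\lambda\ell/100$. The cap $(F,z,z'')$ has width between $0.99\ell$ and $1.01\ell$, and depth at most $\delta:=3\kappa+(\frac2{99}+\frac1{100})\lambda\ell$. With $h:=\lambda\ell/100-3\kappa$ we have
\[3(h+\delta)=3(\tfrac2{99}+\tfrac2{100})\lambda\ell<0.121\lambda\ell<0.99\lambda\ell/8,\]
so \eqref{small} holds. The path given by (b) has height at least $\lambda\ell/100-5\kappa$ and excess at most $1.01\eps\ell$. Therefore each subpath with endpoints at distance $r$ has excess at most $\eps\min\{r,2\ell\}$.
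\end{proof}

\begin{proof}[Proof of the proposition]
Increasing $\kappa$ preserves the hypotheses and does not decrease $\sigma$, and the bounds are continuous in $\kappa$. We may therefore assume $\kappa>0$. We may also assume $\sigma>0$.

\step{Parts (1) and (3)}
Parameterized by arc length, the path in the lemma is both a $(1+\eps,0)$--quasi-geodesic and a $(1,2\eps\ell)$--quasi-geodesic. Letting $\ell$ tend to $\lambda\sigma/100$ gives $D\geq\lambda^2\sigma$. This proves (3) and the first bound of (1).

For the second bound, let $0<S\leq\sigma$ be finite, and use the lemma with $\eps:=\min\{1,(A/S)^{2/3}\}$ and $\ell<\sqrt\eps S/100$. Then $2\eps\ell\leq\eps^{3/2}S\leq A$. Letting $\ell$ tend to $\sqrt\eps S/100$ gives $E\geq\eps S=\min\{S,(A^2S)^{1/3}\}$, that is, $S\leq\max\{E,E^3/A^2\}$.

\step{Part (2)}
We first check that a modular space is $0$--convex. Let $F$ be bifocal, with $t\leq1/2$ by symmetry, and let $u,v\in\X$. Choose a median $m$ of $u,v,x$, a median $a$ of $u,m,y$, and a median $b$ of $m,v,y$. Then $[u,a]+[a,m]+[m,b]+[b,v]$ is a geodesic. On its four pieces $d(x,\cdot)$ has slopes $-1,-1,1,1$ and $d(y,\cdot)$ has slopes $-1,1,-1,1$. So $F$ has slopes $-1,\,2t-1,\,1-2t,\,1$, and is convex along this geodesic.

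Now suppose $M:=\mu(1+\eps,0)$ is finite. Let $(x,y,x',y')$ be admissible with $P:=d(x',y')>0$. For $z\in\Z$, a median $m$ of $x,x',z$ lies on a geodesic with endpoints in $\Z$, so $d(m,\Z)\leq M$. Hence
\[d(x,m)+d(m,x')=d(x,x')\leq d(x,\Z)+\kappa\leq d(x,m)+M+\kappa.\]
Thus $d(m,x')\leq M+\kappa$, and so $d(x,z)\geq d(x,x')+d(x',z)-2(M+\kappa)$. Adding the same inequality for $y$ gives
\[d(x,z)+d(y,z)\geq d(x,x')+d(y,y')+P-4(M+\kappa).\]
For $z=x'$ and $z=y'$ the left side is at most $d(x,x')+d(y,y')+P$. So the weight $t=1/2$ gives a cap $(F,x',y')$ of width $P$ and depth at most $\delta:=2(M+\kappa)$.

Let $h:=\eps P/24-\delta$. If $h>0$ then \eqref{small} holds, and (b) from the proof of the lemma gives $M\geq h-2\kappa$. This inequality is trivial if $h\leq0$. It yields $P\leq(72M+96\kappa)/\eps$.

\step{Part (4)}
Let $(x,y,x',y')$ be admissible, and put $P:=d(x',y')$ and $h:=P/12$. We show that $\rho(6)\geq h-2\kappa$, assuming as we may that $h>2\kappa$. Let $R:=d(x,\Z)$ and $f:=d(x,\cdot)-R$. Then $d(\cdot,\Z)\geq-f$, and
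\[f(y)\leq0,\qquad f(x')\leq\kappa,\qquad f(y')\leq12h+\kappa.\]
Also $P\leq d(x',x)+d(x,y)+d(y,y')\leq4R+2\kappa$, so $R>h$.

Let $u\in[x',x]$ be at distance $h$ from $x'$, so $f(u)\leq\kappa-h$. Choose $[y',y]$ so that $f\leq12h+2\kappa$ on it, and let $v$ be its point at distance $\min\{14h,d(y',y)\}$ from $y'$. Let $v_1$ be the first point of $[v,x]$ with $f(v_1)\leq-h$, so $d(v,v_1)\leq13h+2\kappa$. Choose $[v_1,u]$ so that $f\leq2\kappa-h$ on it. Consider
\[\gamma:=[y',v]+[v,v_1]+[v_1,u]+[u,x'].\]
Bounding $d(v_1,u)$ by $P$ plus the lengths of the other three pieces gives
\[\len(\gamma)\leq P+2(14h+13h+2\kappa+h)=68h+4\kappa\leq6P.\]

Points of $\Z'$ are at distance at least $4h$ from $x'$ and $y'$. So $[u,x']$ is at distance at least $3h$ from $\Z'$, while $[v_1,u]$ is at distance at least $h-2\kappa$ from all of $\Z$. A point $w\in[y',y]$ with $d(w,y')=s$ satisfies $d(w,\Z)\geq s-\kappa$, so
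\[d(w,\Z')\geq\max\{s-\kappa,\,4h-s\}\geq2h-\kappa/2.\]
Finally, let $w\in[v,v_1]$ and $s:=d(v,w)$. Then $d(w,\Z)\geq-f(w)=s-f(v)$. If $v=y$, this gives
\[d(w,\Z')\geq\max\{s,\,2h-\kappa/2-s\}\geq h-\kappa/4.\]
If $v\neq y$ then $d(v,\Z)\geq14h-\kappa$, and
\[d(w,\Z)\geq\max\{s-12h-2\kappa,\,14h-\kappa-s\}\geq h-3\kappa/2.\]
Hence $d(\gamma,\Z')\geq h-2\kappa$.
\end{proof}

We finish with the examples. In all of them $\kappa=0$.

\step{Example 1, the bounds in (1) are sharp}
Let $\X:=\R\times[0,1]$, with coordinates $(\theta,r)$ and metric $(1+r)^2d\theta^2+dr^2$. This is the universal cover of the planar annulus with radii $1$ and $2$. It is CAT(0), being a warped product of intervals with convex warping function \cite{AleBis98}. Let $\Z$ be the geodesic line $r=0$. Then $d((\theta,r),\Z)=r$ and $\pi_\Z(\theta,r)=\{(\theta,0)\}$. The function $\theta$ is $1$--Lipschitz, so $\sigma\leq1$. The points $(0,1)$ and $(\frac12,1)$ show that $\sigma\geq\frac12$. We claim that for $0\leq\eps\leq1$ and $A\geq0$,
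\[\rho(1+\eps)\leq3\eps,\qquad\mu(1+\eps,A)\leq\min\{1,\,48\eps+7A^{2/3}\}.\]
After multiplying the metric by any $S>0$, the claim shows that both bounds in (1) are at most a universal multiple of $\sigma\in[S/2,S]$.

A path from $(0,0)$ to $(\ell,0)$ that keeps distance $h$ from $\Z'$ has $r\geq h$ whenever $\ell/3\leq\theta\leq2\ell/3$. Its length is at least $\ell+h\ell/3$, which gives the bound on $\rho$.

Let $L:=1+\eps$, and let $\gamma$ be an $(L,A)$--quasi-geodesic with endpoints in $\Z$ and height $H\in(0,1]$. Let $w=\gamma(s)$, let $h:=d(w,\Z)$, and let $w'$ be the projection of $w$. Put $\tau:=L(4\sqrt H+A)$ and $a_\pm:=\gamma(s\pm\tau)$, using the endpoint of $\gamma$ when $s\pm\tau$ is outside its domain. Each $a_\pm$ either lies in $\Z$ or is at distance at least $4\sqrt H$ from $w$. It follows that $[a_\pm,w]$ meets $\Z$. Indeed, otherwise it would project to a straight segment in the annulus with radii $1$ and $1+H$, and such a segment has length at most $2\sqrt{2H+H^2}<4\sqrt H$.

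Define $\phi(r):=\int_0^r\sqrt{1-(1+\xi)^{-2}}\,d\xi$, and note that $\phi(r)\geq r^{3/2}/2$ on $[0,1]$. The functions $\pm\theta+\phi(r)$ have unit gradient, so $d(b,w)\geq d(b,w')+\phi(h)$ for all $b\in\Z$. Taking $b\in[a_\pm,w]$ gives $d(a_\pm,w)\geq d(a_\pm,w')+\phi(h)$. Consequently
\begin{align*}
h^{3/2}\leq2\phi(h)&\leq d(a_-,w)+d(w,a_+)-d(a_-,a_+)\\
&\leq2\tau(L-1/L)+3A\leq24\eps\sqrt H+9A.
\end{align*}
Letting $h$ tend to $H$ gives $H\leq\max\{48\eps,(18A)^{2/3}\}$, which proves the claim.

\step{Example 2, the bound in (2) is sharp}
Let $\Z$ be the bottom edge of the unit square with the $\ell^1$ metric, a space that is both median and injective. The two top corners show that $\sigma=1$. If $w$ lies on an $(L,0)$--quasi-geodesic with endpoints $z,z'\in\Z$, then
\[d(z,z')+2d(w,\Z)\leq d(z,w)+d(w,z')\leq L^2d(z,z').\]
Hence $\mu(1+\eps,0)\leq3\eps/2$ for $\eps\leq1$.

\step{Example 3, the ranges in the theorem are optimal}
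A line in the Euclidean plane is not Morse, although $\mu(1,0)=\rho(1)=0$. Now give the plane the norm $|s|+|t|$ or the norm $\sqrt{s^2+t^2}+|t|$. The first makes it median and injective. The second is strictly convex, so makes it a Busemann space. In both cases the axis $\Z=\{t=0\}$ is not Morse, and
\[d(z,w)+d(w,z')\geq d(z,z')+2d(w,\Z)\quad\text{for all } z,z'\in\Z,\ w\in\X.\]
So $\mu(1,A)\leq3A/2$ for every $A$, and $\Z$ is $\alpha$--stable for every bounded $\alpha$.

\step{Example 4, convex balls and combings are not enough}
Let $\X:=\{(s,t)\mid t\geq0\}$ and $\Z:=\{t=0\}$. Use the length element $\max\{|ds|,\frac12(|ds|+|dt|)\}$ off $\Z$, and $\frac12|ds|$ along $\Z$. This space is bi-Lipschitz to the Euclidean half-plane, so $\Z$ is not Morse. Horizontal progress costs at least twice as much off $\Z$ as on it. Hence $\mu(L,0)=0$ for $L<\sqrt2$, and $\rho(q)=0$ for $q<4/3$.

With $\Delta:=|s-s'|$, the distance from $(s,t)$ to $(s',t')$ is
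\[\max\bigl\{\tfrac12(\Delta+|t-t'|),\ \min\{\Delta,\tfrac12(\Delta+t+t')\}\bigr\}.\]
The lower bound follows by treating paths that miss $\Z$ and paths that meet $\Z$ separately. It is attained by the following geodesics, all monotone in $s$, where `diagonal' means of slope $\pm1$.
\begin{itemize}
\item If $\Delta\geq|t-t'|$: descend diagonally, follow $\Z$ if it is reached, and ascend diagonally.
\item If $\Delta<|t-t'|$: follow any finite chain of diagonal and vertical segments that is monotone in both coordinates.
\end{itemize}
In the second case choose one diagonal segment followed by one vertical segment. Then the position at a given time along the chosen unit speed geodesic, stopped at its end, is a continuous function of the time and the endpoints with finitely many linear pieces. It is therefore Lipschitz, so $\X$ has a bounded geodesic combing in the sense of \cite{DruSprZbi25}.

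The ball of radius $R$ about $(0,c)$ is $\{|s|\leq\omega(t)\}$, where
\[\omega(t):=\min\bigl\{2R-|t-c|,\ \max\{R,\,2R-c-t\}\bigr\}.\]
The function $\omega$ is $1$--Lipschitz and its superlevel sets are intervals. By the first property, a path that is monotone in $s$ and has $|dt|\leq|ds|$ stays in the ball if its endpoints do. This covers geodesics of the first type. For the second type use a diagonal, a vertical, and a diagonal segment, with the vertical one as close to $s=0$ as possible. The diagonal segments stay in the ball by the first property of $\omega$, and then the vertical one does by the second. So $\X$ has $0$--convex balls. In particular, the ratio $6$ in (4) cannot be replaced by any number less than $4/3$.

\end{document}
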